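\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation*}{Notation}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Ql}{\Q_\ell}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\Het}{H_{\text{\'et}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\lcm}{lcm}
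\DeclareMathOperator{\Ver}{Ver}

\begin{document}

\title[Frobenius traces over extensions of small degree]{Weil representations from Frobenius traces over extensions of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the \'etale cohomology of a $g$-dimensional abelian variety over a local field $K$ of any characteristic is determined by its Frobenius traces over the extensions of $K$ of degree at most $\frac{176}{5}g^2$. The constant is optimal over $\Q_2$, and the exponent is optimal over every $K$. This follows from a character formula for Weil representations whose fields are bounded in terms of the constituent to be detected, and not the order of the inertia group.
\end{abstract}

\maketitle

T.~and V.~Dokchitser \cite{DD2} gave a character formula that recovers a local Galois representation from Frobenius traces over fields that kill its ramification. Such fields can be very large: for abelian varieties, their degree may have to be exponential in the dimension. The aim of this paper is to give a character formula whose fields have quadratic degree, and to show that the resulting bounds are sharp.

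Throughout, $K$ is a non-archimedean local field whose residue field has $q$ elements and characteristic $p$, and $\ell\ne p$ is a prime. Extensions $L/K$ are finite and lie in a fixed separable closure. We write $e_{L/K}$ and $f_{L/K}$ for the ramification and residue degrees, $\F_L$ for the residue field, $L^{nr}$ for the maximal unramified extension, $I_L\subset W_L\subset G_L$ for the inertia, Weil and absolute Galois groups, and $\Frob_L$ for a \emph{geometric} Frobenius element. Weil representations are complex, finite-dimensional and continuous \cite{Tate}, and we fix an embedding $\Ql\hookrightarrow\C$. The \emph{Frobenius trace} over $L$ of a Weil or $\ell$-adic representation $\rho$ is
$$
  a_L(\rho)=\tr\bigl(\Frob_L\bigm|\rho^{I_L}\bigr).
$$
Thus the Euler factor of $\rho$ over $L$ is given by a polynomial $1-a_L(\rho)T+\cdots$.

The character formula is as follows.

\begin{theorem}
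\label{formula}
Let $\sigma$ be an irreducible Weil representation over $K$, and let $\theta$ be an irreducible constituent of $\sigma|_{I_K}$, with character field $\Q(\theta)$. Put
$$
  m=\dim\sigma/\dim\theta,\qquad \nu=[\Q(\theta):\Q]\dim\theta .
$$
For a semisimple Weil representation $\rho$ over $K$, write $\sigma\otimes\Psi_\rho$, with $\Psi_\rho$ unramified, for the sum of those constituents of $\rho$ that are unramified twists of $\sigma$.
For every $d\ge1$ there are finitely many extensions $L/K$ and constants $w_L\in\C$, depending only on $\sigma$ and $d$, such that
\begin{itemize}
\item[(i)] $\tr\Psi_\rho(\Frob_K^{dm})=\sum_L w_L\,a_L(\rho)$ for all semisimple $\rho$;
\item[(ii)] $f_{L/K}=dm$ and $e_{L/K}\le 4\nu(2\nu-1)$, and $e_{L/K}\le3\nu^2$ if $p$ is odd;
\item[(iii)] $L\subset F^{nr}$ whenever $F/K$ is Galois and $\sigma$ is unramified over $F$.
\end{itemize}
If $\dim\Psi_\rho\le k$, the traces in {\rm(i)} for $d=1,\dots,k$ determine $\sigma\otimes\Psi_\rho$.
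\end{theorem}

The proof constructs the fields and the constants. In \cite[Thm.~1]{DD2}, the same trace is written as a sum over fields of ramification degree $e_{F/K}$, where $F/K$ is a Galois extension over which $\rho$ is unramified. To see the difference, let $p=2$ and take a quadratic character over the unramified extension of degree $m$ whose $m$ conjugates are independent on inertia. If $\sigma$ is its induction to $K$ and $\sigma\subset\rho$, then $e_{F/K}\ge2^m$, while $\nu=1$.

\begin{notation*}
If $p$ is odd, put $c_K=15$. If $p=2$, put $c_K=\frac{32r}{r-1}$, where $r$ is the least prime larger than $5$ modulo which $q$ is a primitive root, and put $c_K=32$ if there is no such prime. As $2$ is a square modulo $7$, we always have $c_K\le\frac{176}5=c_{\Q_2}$.
\end{notation*}

\begin{theorem}
\label{abmain}
Let $g\ge1$. For $g$-dimensional abelian varieties $A/K$, the $G_K$-representation $\rho_\ell=\Het^1(A_{\bar K},\Ql)$ is determined by the traces $a_L(\rho_\ell)$ over the extensions $L/K$ with
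$$
  [L:K]\le c_K\,g^2,\qquad e_{L/K}\le 8g(4g-1),\qquad f_{L/K}\le 2g .
$$
\end{theorem}

Write $D_K(g)$ for the least $D$ such that the traces over extensions of degree at most $D$ determine $\rho_\ell$ for all $g$-dimensional $A/K$. So $D_K(g)\le c_Kg^2$, and this is sharp in the following sense.

\begin{theorem}
\label{sharp}
\leavevmode
\begin{itemize}
\item[(i)] For every $K$ we have $\liminf_{g\to\infty}D_K(g)/g^2>0$.
\item[(ii)] For $K=\Q_3$ and $g=4$ we have $D_K(g)=15g^2$.
\item[(iii)] For every $K$ with $p=2$ we have $\limsup_{g\to\infty}D_K(g)/g^2=c_K$.
\item[(iv)] Let $p=2$ and $g=2^{2^k-2}$ with $k\ge1$ odd. There are two $g$-dimensional abelian varieties over $K$ whose representations $\rho_\ell$ are not isomorphic, and which both have $\rho_\ell^{I_L}=0$ whenever $e_{L/K}<8g(4g-1)$.
\end{itemize}
\end{theorem}

We do not determine $D_K(g)$ for every $g$. Also, $15$ is only shown to be the best constant that serves for all $K$ of odd residue characteristic at once.

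For curves the traces can be found by counting points. Let $X/K$ be a smooth projective geometrically connected curve of genus $g\ge1$, and write $\bar\cX_L$ for the special fibre of any proper regular model of $X/L$.

\begin{corollary}
\label{curves}
The $G_K$-representation $\Het^1(X_{\bar K},\Ql)$ is determined by the numbers of $\F_L$-points and of geometrically irreducible components of $\bar\cX_L$, for $L$ as in Theorem~\ref{abmain}. If $q>16g^2$, the numbers of points alone are enough. For every $q$, it is determined by the numbers $\#\bar\cX_L(\F_L)$ with $[L:K]\le(2+\log_q(16g^2))\,c_Kg^2$.
\end{corollary}

Theorem \ref{abmain} is a consequence of the following general statement.

\begin{theorem}
\label{repmain}
Let $n\ge1$, and let $\rho,\rho'$ be semisimple Weil representations over $K$ of dimension at most $n$ whose traces on $I_K$ are rational. If $a_L(\rho)=a_L(\rho')$ for all $L/K$ with
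$$
  [L:K]\le \tfrac14c_K\,n^2,\qquad e_{L/K}\le 4n(2n-1),\qquad f_{L/K}\le n,
$$
then $\rho\cong\rho'$.
\end{theorem}

\begin{remark}
That Euler factors over all extensions determine a semisimple Weil representation is proved in \cite{DD1}; for traces, \cite{DD2} attributes this to Saito \cite[Lemma 1]{Sai}. For $K$ of characteristic $0$, \cite[Thm.~2]{DD2} gives a finite list of fields whose traces determine $\rho_\ell$ for all $g$-dimensional $A/K$, and over which all these $A$ are semistable. It is also shown there that such a list need not exist in characteristic $p$. Bouw, Bruno, Wewers and Zhang \cite{BBWZ} turn the formula of \cite{DD2} into an algorithm for curves, in which the inertia types are found first and are used to select the auxiliary fields. We know of no earlier polynomial bound on the degrees.

In Theorem \ref{abmain}, $A$ need not be semistable over $L$. This cannot be avoided: twisting an elliptic curve with good reduction by the induced representation above, with $m=g$, gives a $g$-dimensional abelian variety that is not semistable in any degree below $2^g$. On the other hand, Theorem \ref{abmain} holds in every characteristic, and it implies \cite[Thm.~2(i),(ii)]{DD2}; see Remark \ref{recover}.
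\end{remark}

\begin{remark}
The main work concerns primitive representations. Their structure (Lemma \ref{structure}) is due to Koch \cite{Koch}. Applying the averaging formula of \cite{DD2} to them directly gives a cubic bound, and the saving comes from a dichotomy for the action of Frobenius elements on a finite symplectic space. If there is no fixed vector, the trace is essentially constant (Lemma \ref{regular}); this is a weak form of the character formulae of Howe \cite{Howe} and G\'erardin \cite{Ger}, which we prove directly for all $p$. If there is a fixed vector, there is a large stable isotropic subspace (Lemma \ref{singular}). The estimate in Lemma \ref{lcm} is of the kind used to bound element orders in classical groups, as in \cite{GMPS}.
\end{remark}

\section*{Proof of Theorem \ref{formula}}

Say that a Weil representation $\xi$ over a local field $M$ has \emph{cost at most $E$} if the function $\rho\mapsto a_M(\xi^*\otimes\rho)$ on Weil representations over $M$ is a finite linear combination of functions $a_L$, with $L/M$ totally ramified of degree at most $E$ and $I_L\supset\ker(\xi|_{I_M})$. The first part of the next lemma is the averaging formula of \cite{DD2}.

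\begin{lemma}
\label{cost}
{\rm(i)} The cost of $\xi$ is at most $|\xi(I_M)|$.

{\rm(ii)} If $M'/M$ is totally ramified and $\xi'$ is a Weil representation over $M'$ of cost at most $E$, then $\Ind_{W_{M'}}^{W_M}\xi'$ has cost at most $[M':M]E$.
\end{lemma}

\begin{proof}
(i) Let $J=\ker(\xi|_{I_M})$. For $y\in\Frob_MI_M/J$, the subgroup $\langle y\rangle J$ is the Weil group of a totally ramified extension $L_y/M$ of degree $[I_M:J]$, with inertia group $J$ and Frobenius element $y$. Averaging over $I_M/J$ on $\xi^*\otimes\rho^J$ gives
$$
  a_M(\xi^*\otimes\rho)=\frac1{[I_M:J]}\sum_y\tr\xi(y^{-1})\,a_{L_y}(\rho).
$$
(ii) Frobenius reciprocity gives $\Hom_{I_M}(\Ind\xi',\rho)\cong\Hom_{I_{M'}}(\xi',\rho)$, compatibly with $\Frob_{M'}$, which is also a Frobenius element of $M$.
\end{proof}

From here to the end of the proof of Proposition \ref{primitive}, $\sigma$ is a \emph{primitive} Weil representation over $K$, that is, irreducible and not induced from a proper extension. Let $S$ be its space and $s=\dim S$. Put $G=W_K/\ker(\sigma|_{I_K})$, and let $P\subset I$ be the images in $G$ of wild inertia and inertia; $\sigma$ is faithful on $I$. Let $Z$ be the centre of $P$ and $z=|Z|$. By the Schur--Zassenhaus theorem and the Frattini argument, there are $\gamma\in I$ of order $n_0$ prime to $p$ and a Frobenius element $\Phi\in G$ with
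$$
  I=P\rtimes\langle\gamma\rangle,\qquad G=P\rtimes\langle\gamma,\Phi\rangle,\qquad \Phi^{-1}\gamma\Phi=\gamma^q .
$$

\begin{lemma}
\label{structure}
The restriction $\sigma|_P$ is irreducible, and $V=P/Z$ is an $\F_p$-vector space on which the commutator is a non-degenerate alternating form. The exponent of $P$ divides $z$ if $p$ is odd, and $2z$ if $p=2$.
\end{lemma}

\begin{proof}
By primitivity, the restriction of $\sigma$ to any normal subgroup of $G$ inside $I$ is isotypic. Restricting an irreducible representation to a normal subgroup with cyclic quotient gives a multiplicity-free representation. So $\sigma|_I$ is irreducible, and then so is $\sigma|_P$. Hence $Z$ consists of scalars and is central in $G$, and every abelian normal subgroup of $G$ inside $P$ lies in $Z$.

If $P$ had class at least $3$, the last but one non-trivial term of its lower central series would be abelian and non-central. So $V$ is abelian, the commutator pairing on it is non-degenerate, and it has no non-zero $G$-stable isotropic subgroup. If $V$ had exponent $p^a$ with $a\ge2$, then $p^{a-1}V$ would be such a subgroup. So $pV=0$, and the exponent of $P$ divides $pz$.

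Let $p$ be odd and $P\ne1$. Then $x\mapsto x^z$ induces a $G$-invariant homomorphism $V\to\mu_p$. It is given by pairing with a $G$-invariant vector, which spans an isotropic subspace and is therefore zero.
\end{proof}

We write the form additively, with values in $\F_p$. For $t\mid n_0$, let $V_t\subset V$ be the subspace on which the eigenvalues of $\gamma$ have exact order $t$, and let $\cT=\{t:V_t\ne0\}$. Then $V$ is the orthogonal sum of the $V_t$, and each of them is stable under $\Phi$. For $T\subset\cT$ put $V_T=\bigoplus_{t\in T}V_t$. Write $P_t$ and $P_T$ for the preimages of $V_t$ and $V_T$ in $P$.

As the form is non-degenerate on these subspaces, each of $P_t$, $P_T$ and $P$ has a unique irreducible representation on which $Z$ acts as it does on $S$. Call that of $P_t$ $S_t$, and let $s_t$ be its dimension. Then $s_t^2=|V_t|$, any lifts $\tilde v\in P_t$ of the vectors $v\in V_t$ form a basis of $\End S_t$, and $\tr\tilde v=0$ for $v\ne0$. The $P_t$ commute with one another, and $S=\bigotimes_{t\in\cT}S_t$. Both $\Phi$ and $\gamma$ normalise each algebra $\End S_t$, so by the Skolem--Noether theorem
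$$
  \sigma(\Phi)=\mu\bigotimes_{t\in\cT}\Phi_t,\qquad \sigma(\gamma)=\lambda\bigotimes_{t\in\cT}\gamma_t
$$
with $\Phi_t,\gamma_t\in\GL(S_t)$ and $\lambda,\mu\in\C^\times$. We scale $\Phi_t$ to have determinant $1$. It then has finite order, since some power of it centralises $P_t$.

The element $\gamma^t$ acts trivially on $V_t$ and $Z$ and has order prime to $p$, so it centralises $P_t$. Thus $\gamma_t^t$ is a scalar. As $s_t$ is prime to $t$, there is a unique scaling with $\gamma_t^t=1$ and $\det\gamma_t=1$, and we adopt it. By uniqueness, $\Phi_t^{-1}\gamma_t\Phi_t=\gamma_t^q$. Uniqueness also shows that the character of $P_t\rtimes\Z/t\Z$ on $S_t$ is fixed by every automorphism of $\C$ that fixes $\mu_{p^\infty}$. Therefore
\begin{equation}
\label{normal}
  \tr\gamma_t\in\Q(\mu_t)\cap\Q(\mu_{p^\infty})=\Q,\qquad \lambda^{n_0}=1,\qquad\lambda^s=\det\sigma(\gamma).
\end{equation}

For $j\in\Z$ put $\omega_t(j)=\tr(\Phi_t\gamma_t^j)$. Call $j$ \emph{$t$-regular} if $\Phi\gamma^j$ fixes no non-zero vector of $V_t$, and \emph{$t$-singular} otherwise.

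\begin{lemma}
\label{regular}
If $j$ and $j'$ are $t$-regular and $j\equiv j'\bmod\gcd(2,t)$, then $\omega_t(j)=\omega_t(j')\ne0$.
\end{lemma}

\begin{proof}
The group generated by $P_t$, $\gamma_t$ and $\Phi_t$ is finite, so its traces are cyclotomic integers. The number $|\omega_t(j)|^2$ is the trace of conjugation by $\Phi_t\gamma_t^j$ on $\End S_t$. This operator permutes the lines $\C\tilde v$, and for $t$-regular $j$ it preserves only the line of scalars. So $|\omega_t(j)|^2=1$, and $\omega_t(j)$ is a root of unity by Kronecker's theorem.

Let $b=\gcd(t,q-1)$. Conjugation by $\gamma_t$ shows that $\omega_t(j)=\omega_t(j+q-1)$, so $\omega_t$ has period $b$. If $b\le2$, then $b\mid\gcd(2,t)$ and we are done. Suppose that $b\ge3$.

For $y,y'\in\langle\gamma_t,\Phi_t\rangle$, expanding $y$ in the basis $(\tilde v)$ gives
$$
  s_t\tr(yy')=\sum_{v\in V_t}\tr(y\tilde v^{-1})\tr(\tilde vy').
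$$
The summand does not depend on the lift $\tilde v$. The group $\langle\gamma_t^{t/b}\rangle$ of order $b$ commutes with $y$ and $y'$, so the summand is constant on its orbits, and it acts freely on $V_t\setminus\{0\}$. Hence $s_t\tr(yy')\equiv\tr y\,\tr y'\bmod b$ in the ring $\bar\Z$ of algebraic integers. In other words,
$$
  \chi:\langle\gamma_t,\Phi_t\rangle\to(\bar\Z/b\bar\Z)^\times,\qquad \chi(y)=s_t^{-1}\tr y
$$
is a homomorphism. By \eqref{normal}, $\chi(\gamma_t)=\chi(\gamma_t^{-1})$. Together with $\gamma_t^t=1$, this shows that the order of $\chi(\gamma_t)$ divides $\gcd(2,t)$, so $\omega_t(j)\equiv\omega_t(j')\bmod b$. All conjugates of the algebraic integer $(\omega_t(j)-\omega_t(j'))/b$ have absolute value at most $2/3$, so it is zero.
\end{proof}

For $t$ prime to $p$, let $Q_t>1$ be the least power of $p$ that is congruent to $\pm1$ modulo $t$.

\begin{lemma}
\label{singular}
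If $j$ is $t$-singular, then $V_t$ has an isotropic subspace $Y_t$ that is stable under $\Phi\gamma^j$ and has at least $Q_t$ elements.
\end{lemma}

\begin{proof}
Let $v\in V_t$ be a non-zero vector fixed by $\Phi\gamma^j$. The span $R\subset\End V_t$ of $1$ and the elements $\gamma^i+\gamma^{-i}$ is a ring normalised by $\Phi\gamma^j$, so $Y_t=Rv$ is stable. The elements of $R$ are self-adjoint, $\langle v,v\rangle=0$, and
$$
  \langle(\gamma^i+\gamma^{-i})v,v\rangle=\langle\gamma^iv,v\rangle+\langle v,\gamma^iv\rangle=0 .
$$
Hence $\langle Rv,Rv\rangle=\langle Rv,v\rangle=0$. Finally, $\gamma+\gamma^{-1}$ preserves $Y_t$, and has an eigenvalue $\zeta+\zeta^{-1}$ there, with $\zeta\in\bar\F_p^\times$ of order $t$. For a power $Q$ of $p$, we have $\zeta^Q+\zeta^{-Q}=\zeta+\zeta^{-1}$ if and only if $Q\equiv\pm1\bmod t$. So $|Y_t|\ge|\F_p(\zeta+\zeta^{-1})|=Q_t$.
\end{proof}

Let $F_i=2^{2^i}+1$ for $i\ge0$. These are pairwise coprime, and $\prod_{i\ge0}\frac{F_i}{F_i-1}=2$. Put
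$$
  \epsilon(u)=\prod_{i:\ \gcd(F_i,u)=1}\frac{F_i}{F_i-1}\ \le\ 2 .
$$

\begin{lemma}
\label{lcm}
Let $u$ be a positive integer, even if $p$ is odd. Let $T$ be a finite set of positive integers prime to $p$, and $Q=\prod_{t\in T}Q_t$. Then $\lcm(u,T)\le uQ$ if $p$ is odd, and $\lcm(u,T)\le uQ\min(\epsilon(u),2-1/Q)$ if $p=2$.
\end{lemma}

\begin{proof}
Start from $u$ and adjoin the elements of $T$ one at a time. Adjoining $t$ multiplies the least common multiple by a divisor of $t$, hence of $Q_t\pm1$. This factor is at most $Q_t$, unless $t=Q_t+1$ and $t$ is prime to the previous least common multiple. For odd $p$ the exception does not occur, as both numbers are even.

Let $p=2$. In an exceptional step, write $Q_t$ as an odd power of $2^{2^i}$. Then $F_i\mid t$ and $t/Q_t\le F_i/(F_i-1)$. So each $i$ occurs at most once, and only if $F_i$ is prime to $u$. It follows that the integer $\lcm(u,T)/u$ is at most $\epsilon(u)Q$ and is strictly less than $2Q$.
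\end{proof}

\begin{proposition}
\label{primitive}
Let $u$ be a positive integer, even if $p$ is odd, with $\det\sigma(\gamma)^u=1$. Then the primitive representation $\sigma$ has cost at most $\kappa\,\varphi(z)s^2u$, where $\varphi$ is Euler's function and
\begin{equation}
\label{kappa}
  \kappa=\tfrac p{p-1}\quad\text{if $p$ is odd},\qquad \kappa=4\min(\epsilon(u),2-1/s)\quad\text{if $p=2$}.
\end{equation}
\end{proposition}

\begin{proof}
All fields below have inertia groups containing $J=\ker(\sigma|_{I_K})$. So we may replace $\rho$ by $\rho^J$ and regard it as a representation of $G$. Let $\tau=\Hom_P(\sigma,\rho)$, a representation of $G/P$. The part of $\rho$ on which $Z$ acts as on $S$ is $\sigma\otimes\tau$, and
\begin{equation}
\label{target}
  a_K(\sigma^*\otimes\rho)=\frac1{n_0}\sum_{i\bmod n_0}\tr\tau(\Phi\gamma^i).
\end{equation}

\emph{Step 1: a partition of unity.}
By Lemma \ref{regular}, for each $t\in\cT$ there is a function $\eta_t:\Z\to\C$ of period $\gcd(2,t)$ such that $\beta_t=1-\eta_t\omega_t$ vanishes at all $t$-regular integers. The function $\beta_t$ has period $t$. Expanding $1=\prod_t(\beta_t+\eta_t\omega_t)$ gives
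\begin{equation}
\label{unity}
  1=\sum_{T\subset\cT}w_T\prod_{t\notin T}\omega_t,\qquad\text{where}\quad w_T=\prod_{t\in T}\beta_t\prod_{t\notin T}\eta_t .
\end{equation}
Here $w_T$ has period $h_T=\lcm(\gcd(2,n_0),T)$, a divisor of $n_0$. Moreover, $w_T(j)=0$ unless $j$ is $t$-singular for all $t\in T$.

\emph{Step 2: the formula.}
The operators $\bigotimes_{t\notin T}\gamma_t$ and $\bigotimes_{t\notin T}\Phi_t$ define a representation $\Omega_T$ of $\langle\gamma,\Phi\rangle$, which we inflate to $P_T\rtimes\langle\gamma,\Phi\rangle$. On this group $\sigma=\xi_T\otimes\Omega_T$, where $\xi_T$ is a representation on $\bigotimes_{t\in T}S_t$ that is irreducible on $P_T$ and has $\xi_T(\gamma)=\lambda\bigotimes_{t\in T}\gamma_t$. It follows that $\Hom_{P_T}(\xi_T,\rho)\cong\Omega_T\otimes\tau$.

For $j\bmod h_T$, the subgroup
$$
  U_{T,j}=P_T\,\langle\gamma^{h_T}\rangle\,\langle\Phi\gamma^j\rangle\subset G
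$$
corresponds to a totally ramified extension $M_{T,j}/K$ of degree $h_Ts^2/|V_T|$, and
$$
  a_{M_{T,j}}(\xi_T^*\otimes\rho)=\frac{h_T}{n_0}\sum_{\substack{i\bmod n_0\\ i\equiv j\bmod h_T}}\tr\tau(\Phi\gamma^i)\prod_{t\notin T}\omega_t(i).
$$
Inserting \eqref{unity} into \eqref{target}, we obtain
\begin{equation}
\label{explicit}
  a_K(\sigma^*\otimes\rho)=\sum_{T\subset\cT}\ \sum_{j\bmod h_T}\frac{w_T(j)}{h_T}\,a_{M_{T,j}}(\xi_T^*\otimes\rho).
\end{equation}

\emph{Step 3: the degrees.}
Fix $T$ and $j$ with $w_T(j)\ne0$, and write $h=h_T$ and $U=U_{T,j}$. By Lemma \ref{singular}, $Y=\bigoplus_{t\in T}Y_t$ is an isotropic subspace of $V_T$, and $\prod_{t\in T}Q_t\le|Y|\le s$. It is $U$-stable because $\gamma^h$ acts trivially on $V_T$. So its preimage $\tilde Y\subset P_T$ is an abelian normal subgroup of $U$.

The characters of $\tilde Y$ in $\xi_T$ are the $|Y|$ extensions of the character of $Z$, and $P_T$ permutes them transitively. Hence $\xi_T|_U=\Ind_{U'}^U\xi'$, where $U'$ is the stabiliser of one of them and $\xi'$ is its eigenspace. The corresponding extension of $M_{T,j}$ is totally ramified of degree $|Y|$. The group $U'\cap I$ is generated by $\gamma^h$ and the preimage of $Y^\perp\subset V_T$. On $\xi'$, the group $\tilde Y$ acts by scalars and $\gamma^h$ acts by the scalar $\lambda^h$. As $s$ is a power of $p$, \eqref{normal} gives $\lambda^u=1$. Writing $z^*$ for the exponent of $P$, we get
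$$
  |\xi'(U'\cap I)|\le\frac{|V_T|}{|Y|^2}\cdot z^*\cdot\frac u{\gcd(u,h)} .
$$
By Lemma \ref{cost}, this term of \eqref{explicit} is a linear combination of $a_L(\rho)$ with $L/K$ totally ramified of degree at most
$$
  \frac{hs^2}{|V_T|}\cdot|Y|\cdot\frac{|V_T|}{|Y|^2}\cdot\frac{z^*u}{\gcd(u,h)}
  =z^*s^2\,\frac{\lcm(u,h)}{|Y|}\le z^*s^2\,\frac{\lcm(u,T)}{\prod_{t\in T}Q_t}.
$$
The last step uses $\gcd(2,n_0)\mid u$. By Lemma \ref{structure}, $z^*\le\frac p{p-1}\varphi(z)$ for odd $p$, and $z^*\le4\varphi(z)$ for $p=2$. Lemma \ref{lcm} completes the proof.
\end{proof}

We now prove the theorem, so $\sigma$ is any irreducible Weil representation. Write $K_f/K$ for the unramified extension of degree $f$. By Clifford theory, $\sigma|_{I_K}$ is the sum of the $m$ distinct Frobenius conjugates of $\theta$, and $\sigma$ is induced from an extension $\tilde\theta$ of $\theta$ to $W_{K_m}$. The irreducible Weil representations that contain $\theta$ are the unramified twists of $\sigma$. Therefore $\Hom_{I_K}(\tilde\theta,\rho)\cong\Psi_\rho|_{W_{K_m}}$, and
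\begin{equation}
\label{clifford}
  \tr\Psi_\rho(\Frob_K^{dm})=a_{K_{dm}}(\tilde\theta^*\otimes\rho).
\end{equation}
If $\dim\Psi_\rho\le k$, then by Newton's identities these traces for $d\le k$ determine $\Psi_\rho|_{W_{K_m}}$, and hence $\sigma\otimes\Psi_\rho=\Ind(\tilde\theta\otimes\Psi_\rho|_{W_{K_m}})$. It remains to bound the cost of $\tilde\theta$ over $K_{dm}$.

Over $K_{dm}$, the representation $\tilde\theta$ is induced from a primitive representation $\sigma_0$ over some extension $M$. As $\theta$ is irreducible, $M/K_{dm}$ is totally ramified, and $\theta$ is induced from $\theta_0=\sigma_0|_{I_M}$. Let $s$ and $z$ be the invariants of $\sigma_0$ defined above, and put $\delta=\dim\theta=[M:K_{dm}]s$.

Let $\cE\subset\Q(\theta)$ be the field generated by the traces of the elements of $\bar I=\theta(I_K)$ of order prime to $p$. Let $u$ be the number of roots of unity in $\cE$ of order prime to $p$. It depends only on $\theta$, and is even if $p$ is odd. We claim that Proposition \ref{primitive} applies to $\sigma_0$ with this~$u$.

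Let $H\subset\bar I$ be the image of $I_M$, through which $\theta_0$ factors, and let $\gamma$ generate a complement to the Sylow $p$-subgroup of $H$. We must show that $\det\theta_0(\gamma)\in\cE$. Let $\bar P$ be the Sylow $p$-subgroup of $\bar I$, and put $H_1=H\bar P\lhd\bar I$ and $\theta_1=\Ind_H^{H_1}\theta_0$. The element $\gamma$ lies in a cyclic complement to $\bar P$, so $H_1$ has coset representatives in $\bar I$ that commute with $\gamma$. Hence $\tr\theta(\gamma^i)=[\bar I:H_1]\tr\theta_1(\gamma^i)$ for all $i$, and so $\det\theta_1(\gamma)\in\cE$. On the other hand, with $\Ver$ the transfer from $H_1$ to $H$,
$$
  \det\theta_1(\gamma)=\pm\det\theta_0(\Ver\gamma)=\pm\det\theta_0(\gamma)^{[H_1:H]}.
$$
The second equality holds because only the prime-to-$p$ part of the character $\det\theta_0$ contributes, and that part extends to $H_1$. As $[H_1:H]$ is a power of $p$ and $\det\theta_0(\gamma)$ has order prime to $p$, the claim follows.

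Next, $\Q(\theta_0)$ contains $\Q(\theta)$ and $\mu_z$, so its degree is at least $\varphi(u)\varphi(z)$. The sum of the Galois conjugates of $\theta$ has dimension $\nu$ and rational character, so its restriction to $I_M$ contains all Galois conjugates of $\theta_0$. Thus $s\varphi(z)\varphi(u)\le\nu$. By \eqref{clifford}, Lemma \ref{cost}(ii) and Proposition \ref{primitive}, we obtain (i) and (iii), with $f_{L/K}=dm$ and
\begin{equation}
\label{ebound}
  e_{L/K}\ \le\ [M:K_{dm}]\,\kappa\,\varphi(z)s^2u\ \le\ \kappa\,\delta\nu\,\frac u{\varphi(u)},
\end{equation}
where $\kappa$ is given by \eqref{kappa}.

Finally, $\delta\varphi(u)\le\nu$, so $e_{L/K}\le\kappa\nu^2u/\varphi(u)^2$. We have $u\le\varphi(u)^2$ for odd $u$, and $u\le2\varphi(u)^2$ for all $u$. For $p=2$, where $u$ is odd and $\kappa\le4(2-1/\nu)$, this gives $e_{L/K}\le4\nu(2\nu-1)$. For odd $p$ it gives $e_{L/K}\le3\nu^2\le4\nu(2\nu-1)$.
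\hfill\qed

\section*{Proof of Theorem \ref{repmain}}

Let $\sigma$ be an irreducible constituent of $\rho\oplus\rho'$, with $\theta,m,\nu,\delta,\cE,u$ as above. We may assume that $k=\dim\Psi_\rho\ge\dim\Psi_{\rho'}$. It is enough to show that the fields of Theorem \ref{formula} for $d\le k$ satisfy the three bounds, since then $\sigma\otimes\Psi_\rho\cong\sigma\otimes\Psi_{\rho'}$.

Every Frobenius conjugate of every Galois conjugate of $\theta$ occurs $k$ times in $\rho|_{I_K}$. In particular $\nu\le n$ and $km\le n$, which gives the bounds on $e_{L/K}$ and $f_{L/K}$.

Let $\iota$ be the index of $\langle q\rangle$ in $(\Z/u\Z)^\times$. A suitable Frobenius element normalises a cyclic complement to wild inertia in $\rho(I_K)$, and its inverse acts there as the $q$th power map. The field $\cE$ is generated by the traces of $\theta$ on this complement. So if $\alpha\in\Gal(\Q(\theta)/\Q)$ takes $\theta$ to a Frobenius conjugate, then $\alpha$ acts on $\mu_u\subset\cE$ as a power of $q$. Hence the Galois conjugates of $\theta$ meet at least $\iota$ Frobenius orbits, each of size $m$, and $\iota km\delta\le n$. By \eqref{ebound}, for every $d\ge1$,
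\begin{equation}
\label{degree}
  [L:K]\le dm\cdot\kappa\,\delta\nu\,\frac u{\varphi(u)}\le\frac dk\cdot\frac{\kappa u}{\iota\varphi(u)}\cdot n^2 .
\end{equation}
It remains to check that $\frac{\kappa u}{\iota\varphi(u)}\le\frac14c_K$.

Suppose that $u$ has $j$ odd prime factors $r$, and let $\Pi$ be the product of $\frac r{r-1}$ over them. As $(\Z/u\Z)^\times$ surjects onto $(\Z/2\Z)^j$, we have $\iota\ge2^{j-1}$. If $j\ge2$, this gives $\Pi/\iota\le\frac32(\frac58)^{j-1}<1$. Also $\Pi/\iota\le1$ if $j=0$, or if $j=1$ and $\iota\ge2$. In the remaining case $u$ has a unique odd prime factor $r$, which is different from $p$ and has $q$ as a primitive root, and $\Pi/\iota=\frac r{r-1}$.

If $p$ is odd, then $u$ is even, and
$$
  \frac{\kappa u}{\iota\varphi(u)}=2\cdot\frac p{p-1}\cdot\frac\Pi\iota\le2\cdot\frac32\cdot\frac54=\frac{15}4 .
$$
If $p=2$, then $u$ is odd, and $\frac{\kappa u}{\iota\varphi(u)}\le4\epsilon(u)\Pi/\iota$. This is at most $8$ if $\Pi/\iota\le1$. It is also at most $8$ if $r$ is $F_0=3$ or $F_1=5$, since then $\epsilon(u)\le2\frac{r-1}r$. If $r>5$, it is at most $\frac{8r}{r-1}\le\frac14c_K$.
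\hfill\qed

\section*{Proof of Theorem \ref{abmain} and Corollary \ref{curves}}

We use the following facts from \cite[IX]{SGA7}. The Weil--Deligne representation of $\rho_\ell$ is Frobenius semisimple, of the form $\rho_1\oplus(\rho_0\otimes\Sp_2)$. Here $\rho_w$ is a Weil representation whose Frobenius eigenvalues have absolute value $q^{w/2}$, and $\Sp_2$ is normalised so that the monodromy operator has kernel $\rho=\rho_1\oplus\rho_0$. Traces of inertia elements are rational on $\rho_\ell$ \cite[IX, Thm.~4.3]{SGA7}, and on $\rho_0$, which comes from the character lattice of a torus. So they are rational on $\rho$.

Now $a_L(\rho_\ell)=a_L(\rho)$ for every $L$. By Theorem \ref{repmain} with $n=2g$, the traces in Theorem~\ref{abmain} determine $\rho$. Absolute values of eigenvalues separate $\rho_0$ from $\rho_1$, so we recover the Weil--Deligne representation, and with it $\rho_\ell$. This proves Theorem \ref{abmain}.

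For the corollary, take $A$ to be the Jacobian of $X$. For a regular model, $\rho_\ell^{I_L}$ is the first $\ell$-adic cohomology group of the geometric special fibre (see e.g.\ \cite[App.~B]{Dok}). The Lefschetz trace formula gives
$$
  \#\bar\cX_L(\F_L)=1-a_L(\rho_\ell)+n_L|\F_L|,
$$
where $n_L$ is the number of geometrically irreducible components of $\bar\cX_L$. This proves the first claim. If $|\F_L|>16g^2$, then $|a_L(\rho_\ell)|\le2g|\F_L|^{1/2}<|\F_L|/2$. As in \cite{DD2}, the integer $a_L(\rho_\ell)$ is then determined by the point count modulo $|\F_L|$, which proves the second claim.

In general, let $d_0=\lfloor\log_q(16g^2)\rfloor$, and in the proof of Theorem \ref{repmain} use the range $d_0<d\le d_0+2k$ in place of $1\le d\le k$. This suffices: by the Vandermonde determinant, two multisets of at most $k$ non-zero numbers are equal if $2k$ consecutive power sums agree. The fields now have $|\F_L|>16g^2$, and by \eqref{degree} their degree is at most $(d_0+2)c_Kg^2$.
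\hfill\qed

\begin{remark}
\label{recover}
Suppose that $K$ has characteristic $0$. Then Theorem \ref{abmain} involves finitely many fields $L$, and their compositum $F$ is Galois over $K$. The representations $\rho$ and $\rho^{I_F}$ have the same traces over these $L$, so they are isomorphic by Theorem \ref{repmain}. Thus every $g$-dimensional $A/K$ is semistable over $F$. Each $a_L(\rho_\ell)$ is an average of traces $a_{L'}(\rho_\ell)$ over the finitely many $L'\subset F^{nr}$ with $L'/L$ totally ramified and $F^{nr}/L'$ unramified. The compositum of $F$ and all these $L'$ therefore has the properties in \cite[Thm.~2(i),(ii)]{DD2}.
\end{remark}

\section*{Examples: proof of Theorem \ref{sharp}}

Let $A/K$ be an abelian variety and $R$ a representation of a finite quotient of $G_K$ over $\Q$. A stable lattice in $R$ defines an abelian variety $A\otimes R$ over $K$ of dimension $\dim A\cdot\dim R$, whose first cohomology is $\Het^1(A_{\bar K},\Ql)\otimes R$ \cite{MRS}.

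Let $\pi$ be a uniformiser of $K$. For a prime $r\ne p$ and $a\ge1$, let $R_{r^a}$ be the kernel of the natural map between the rational permutation representations on the roots of $x^{r^a}-\pi$ and of $x^{r^{a-1}}-\pi$. Over $\C$, its restriction to $I_K$ is the sum of the characters of exact order $r^a$, each taken once. An element of $\Frob_K^fI_K$ preserves none of these lines unless $q^f\equiv1\bmod r^a$. So for every Weil representation $\rho$,
\begin{equation}
\label{vanish}
  a_L(\rho\otimes R_{r^a})=0\qquad\text{unless}\quad q^{f_{L/K}}\equiv1\bmod r^a .
\end{equation}
If $r\nmid|\rho(I_K)|$, then $I_K$ surjects onto $\rho(I_K)\times\Z/r\Z$, and every subgroup of this product is a product of subgroups. In that case
\begin{equation}
\label{product}
  (\rho\otimes R_r)^{I_L}\ne0\quad\Longrightarrow\quad\rho^{I_L}\ne0\ \text{ and }\ e_{L/K}\ge r\,[\rho(I_K):\rho(I_L)].
\end{equation}

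(i) Fix a prime $r\ne p$ and an elliptic curve $E/K$ with good reduction. For large $g$, take the largest $a$ with $\varphi(r^{a+1})\le g$. The abelian varieties $E\otimes R_{r^{a+1}}$ and $(E\otimes R_{r^a})^r$ have dimension $\varphi(r^{a+1})$ and different inertia actions. Their traces over $L$ vanish unless $r^a\mid e_{L/K}$ and $q^{f_{L/K}}\equiv1\bmod r^a$. The order of $q$ modulo $r^a$ is at least a positive constant times $r^a$, so these conditions force $[L:K]$ to be at least a positive constant times $g^2$. Multiplying both varieties by the same power of $E$ makes their dimension $g$.

\smallskip
(ii) The curves $y^2=x^3+3x+3$ and $y^2=x^3+3$ over $\Q_3$ have potentially good reduction and Kodaira type II. Their discriminants have valuations $3$ and $5$, and their Swan conductors are $1$ and $3$. So for each curve $E$, the inertia image has order divisible by $4$ and by $3$. It embeds in the automorphism group of an elliptic curve in characteristic $3$ \cite[\S2]{ST}, so its order is $12$. A non-trivial finite subgroup of $\SL_2(\C)$ fixes no non-zero vector, and $3$ is a primitive root modulo $5$. By \eqref{vanish} and \eqref{product}, the traces of the fourfold $E\otimes R_5$ vanish unless $e_{L/K}\ge60$ and $4\mid f_{L/K}$. The two fourfolds have different Swan conductors, $4$ and $12$. Hence $D_{\Q_3}(4)\ge240=15\cdot4^2$, and Theorem \ref{abmain} gives equality.

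\smallskip
(iv) Let $p=2$ and $s_i=2^{2^i}$, so that $F_i=s_i+1$. Say that a Weil representation has \emph{type $i$} if it has dimension $s_i$ and its inertia image is $P_i\rtimes C_i$, where
\begin{itemize}
\item $P_i$ is extraspecial of order $2s_i^2$, and its centre acts as $\pm1$;
\item $C_i$ is cyclic of order $F_i$, and acts on $V_i=P_i/\{\pm1\}$ as $\mu_{F_i}$ acts on $\F_{s_i^2}$;
\item $C_i$ fixes no non-zero vector of the representation.
\end{itemize}
Type is preserved by duality.

For type $0$, take $E:y^2+\pi^2y=x^3+\pi x^2$. Its discriminant $-16\pi^7-27\pi^8$ has valuation $8$, and its $j$-invariant is integral. By Tate's algorithm it has Kodaira type $\mathrm I_1^*$, so its conductor exponent is $3$ and its Swan conductor is $1$. The inertia image is a subgroup of $\SL_2(\F_3)$ \cite[\S2]{ST}, of order divisible by $3$ because $3\nmid8$. If it were abelian, inertia would act by two mutually inverse characters, and the Swan conductor would be even. So the image is $\SL_2(\F_3)=Q_8\rtimes\Z/3\Z$, and $\tau_0=\Het^1(E_{\bar K},\Ql)\otimes\C$ has type $0$. The same holds for the twist $E'$ of $E$ by a ramified quadratic character, since the projective image is unchanged.

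For $i\ge1$, let $J_i/\bar\F_2$ be the Jacobian of $y^2+y=x^{s_i+1}$. Imai and Tsushima \cite[\S2]{IT} construct, for every $K$, an action of $W_K$ on the first cohomology of this curve. An element of $\Frob_K^jI_K$ acts as an automorphism of the curve composed with the $j$th power of its $q$-Frobenius morphism. They show that the resulting representation $\tau_i$ has Swan conductor $1$ and has the three properties above, so it has type $i$. The $J_i$ are supersingular \cite{GV}, so $\Hom(J_i,J_{i+1})\otimes\Q$ is a $W_K$-stable $\Q$-structure on $\tau_i\otimes\tau_{i+1}^*$. The action on it has finite image, since the homomorphisms are all defined over one finite field. As $k$ is odd,
$$
  R=(\tau_1\otimes\tau_2^*)\otimes\dots\otimes(\tau_{k-2}\otimes\tau_{k-1}^*)
$$
is therefore defined over $\Q$ and factors through a finite quotient of $G_K$. (It is trivial for $k=1$.) Put $s=\prod_{i<k}s_i=2^{2^k-1}$, so that $\prod_{i<k}F_i=2s-1$. The abelian varieties $A=E\otimes R$ and $A'=E'\otimes R$ have dimension $g=s/2$ and potentially good reduction.

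Each $\tau_i$ is irreducible of slope $1/s_i<1$, so the upper ramification group $G_K^1$ acts trivially on the cohomology of $A$. A ramified quadratic character has slope at least $1$, so $G_K^1$ acts non-trivially on that of $A'$. Thus the two representations are not isomorphic.

Let $\rho$ be either of them. It is a tensor product of representations of types $0,\dots,k-1$. As the $F_i$ are coprime, $\rho(I_K)=P\rtimes\prod_{i<k}C_i$, with $P$ the image of wild inertia. Modulo every prime factor of $F_i$, the order of $2$ is $2^{i+1}=\dim V_i$. So $V_i$ is irreducible under every non-trivial subgroup of $C_i$, while $C_i$ acts trivially on the other $V_j$. The image of $P$ in $V=\bigoplus_{i<k}V_i$ is a submodule that surjects onto each $V_i$, so it is all of $V$. Hence $P$ is extraspecial, and $|\rho(I_K)|=2s^2(2s-1)$.

We claim that a subgroup $H\subset\rho(I_K)$ with $\rho^H\ne0$ has order at most $s/2$. After conjugation, $H=(H\cap P)\rtimes\prod D_i$ with $D_i\subset C_i$. As $-1\notin H$, the group $H\cap P$ maps isomorphically onto an isotropic subspace $Y\subset V$, which is stable under all the $D_i$.

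Suppose that some $D_i$ is non-trivial. For every such $i$, the irreducible $D_i$-module $V_i$ is not contained in $Y$, so $Y\subset\bigoplus_{j\ne i}V_j$. Also $D_i\ne C_i$, since $C_i$ fixes no non-zero vector of $\rho$, and so $|D_i|\le F_i/3\le s_i/2$. Therefore
$$
  |H|=|Y|\prod_i|D_i|\le\prod_{i:\,D_i=1}s_i\prod_{i:\,D_i\ne1}\frac{s_i}2\le\frac s2 .
$$
If all the $D_i$ are trivial, then $\dim\rho^H=s/|H|$, because the character of $\rho$ vanishes on $P\setminus\{\pm1\}$. This dimension is even, as the Weil pairing of a polarisation is non-degenerate on $\rho^H$. This proves the claim. Consequently,
\begin{equation}
\label{index}
  \rho^{I_L}\ne0\quad\Longrightarrow\quad e_{L/K}\ge[\rho(I_K):\rho(I_L)]\ge4s(2s-1)=8g(4g-1).
\end{equation}

\smallskip
(iii) By Theorem \ref{abmain}, the upper limit is at most $c_K$, and by (iv) it is at least $32$. So suppose that $q$ is a primitive root modulo a prime $r>5$. Then so is $2$. If $r$ divided $F_i$, we would have $r-1=2^{i+1}$ with $i\ge2$, so $r\equiv1\bmod8$ and $2$ would be a square modulo $r$. Hence $r$ is prime to $2s^2(2s-1)$.

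The abelian varieties $A\otimes R_r$ and $A'\otimes R_r$ have dimension $g=s(r-1)/2$, and the action of $G_K^1$ still distinguishes their representations. By \eqref{vanish}, \eqref{product} and \eqref{index}, their traces over $L$ vanish unless $r-1\mid f_{L/K}$ and $e_{L/K}\ge4s(2s-1)r$. Therefore
$$
  D_K(g)\ge4s(2s-1)\,r(r-1)=\frac{32r}{r-1}\Bigl(1-\frac1{2s}\Bigr)g^2 ,
$$
and we conclude by taking the least such $r$ and letting $k\to\infty$.
\hfill\qed

\end{document}
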